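# An Integrable Multiparameter Deformation of ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** TASEP and its $q$-deformations stay integrable when countably many parameters are added to them. Whether ASEP has such a deformation has been an open question. We construct one. It is a nearest-neighbor exclusion process in which the rates at each bond are multiplied by the distance to a wall, and the wall first retreats and then advances at arbitrary times. For any number of colors and any finite initial configuration, the state of this process has exactly the law of the output of the inhomogeneous stochastic six vertex model in a quadrant. The jump times of the wall are the row and column parameters. In particular, the six vertex model is itself an ASEP, with the spectral parameter as time. We deduce exact formulas and GUE Tracy–Widom fluctuations for the deformed process, including ASEP with rates that vary linearly in space. We also obtain monotonicity and positive association for the six vertex quadrant, and the full spectrum of ASEP with linear rates. Finally, we show that individual particle rates never give a parameter-symmetric ASEP unless all left jumps are absent.

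*Key words:* ASEP; stochastic six vertex model; inhomogeneous space; corner transfer matrix; Tracy–Widom distribution

*2020 Mathematics Subject Classification:* 82C22; 60K35; 82B23

## 1 Introduction

### 1.1 Overview

The asymmetric simple exclusion process (ASEP) is a basic model in the Kardar–Parisi–Zhang universality class. Its fluctuations were found by Tracy and Widom [26]. Several of its relatives remain exactly solvable in the presence of infinitely many parameters:

- in TASEP, $q$-TASEP and $q$-Hahn TASEP, every particle may have its own parameter [9, 20];
- in the stochastic six vertex model [7, 13], every row and every column may have its own parameter [9].

Petrov [20] studied the symmetry of the particle systems in these parameters and realized transpositions by Markov swap operators. Iterating the swaps gives a process that maps the $q$-TASEP distribution back in time; see also [21, 22].

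ASEP has been missing from this picture. It is a scaling limit of the six vertex model [1, 7], but the row and column parameters average out in that limit. The introduction of [20] records as open whether ASEP has any integrable multiparameter deformation. It also notes that rates depending on the location appear to destroy integrability, already for TASEP.

In this paper we *construct an integrable deformation of ASEP with two infinite families of parameters*. The inhomogeneity is spatial, and the relation to the six vertex model is an identity in law that involves no limit.

### 1.2 ASEP with a moving wall

Fix rates $\mathsf R,\mathsf L\ge0$, not both zero. A *configuration* is a sequence $\eta=(\eta_1,\eta_2,\dots)$ of nonnegative integers, called colors, of which finitely many are nonzero. Color $0$ is a hole. In the *colored ASEP with multipliers* $r_x(t)$, the colors at $x$ and $x+1$ are exchanged at rate $\mathsf R\,r_x(t)$ if $\eta_x>\eta_{x+1}$, and at rate $\mathsf L\,r_x(t)$ if $\eta_x<\eta_{x+1}$.

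Take two eventually constant sequences
$$0\le\dots\le\alpha_2\le\alpha_1\le\beta_1\le\beta_2\le\dots .$$
Call site $y$ *active* during the time interval $[\alpha_y,\beta_y)$, and set
$$r_x(t)=\#\{y\le x:\ \alpha_y\le t<\beta_y\}.\tag{1.1}$$
The active sites form a half-line, and $r_x(t)$ is the distance from the bond $(x,x+1)$ to the wall at its left end. The wall retreats at the times $\alpha_y$ and advances at the times $\beta_y$. After time $\beta_\infty=\lim\beta_y$ nothing moves. We call this process the *multiparameter ASEP*.

To describe the vertex model, put
$$c(u)=\frac{e^{\mathsf Ru}-e^{\mathsf Lu}}{\mathsf Re^{\mathsf Ru}-\mathsf Le^{\mathsf Lu}},\qquad u\ge0,\tag{1.2}$$
with $c(u)=u/(1+\mathsf Ru)$ when $\mathsf R=\mathsf L$. Both $\mathsf Rc(u)$ and $\mathsf Lc(u)$ lie in $[0,1)$.

Consider the quadrant of vertices $(i,j)$, $i,j\ge1$, with rows $i$ numbered *downward* and columns $j$ numbered to the right. Color $\eta_i$ enters row $i$ from the left, and color $0$ enters every column from below. Suppose that a vertex with spectral parameter $u_{ij}\geq0$ receives color $a$ from the left and color $b$ from below. The two colors cross with probability $\mathsf Rc(u_{ij})$ if $a>b$, and with probability $\mathsf Lc(u_{ij})$ if $a<b$. Otherwise $a$ turns up and $b$ turns right.

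This is the colored stochastic six vertex model [10]. We call $\eta$ its *input*, and the sequence of colors leaving the top row its *output*.

**Theorem 1.1** (Theorem 3.4 in the text). *For every initial configuration $\eta$, the final configuration of the multiparameter ASEP has the law of the output of the vertex model with input $\eta$ and spectral parameters $u_{ij}=\beta_j-\alpha_i$.*

Two comments are in order. First, take $\alpha_y\equiv0$ and $\beta_y\equiv u$. Then the theorem says that *the homogeneous six vertex quadrant with spectral parameter $u$ is ASEP with multipliers $r_x=x$, run for time $u$*. Moving the origin to site $N$ and slowing time by the factor $N$ turns these multipliers into $1+x/N$. So the usual ASEP on $\mathbb Z$ is the case of an infinitely distant wall.

Second, the algebra behind the theorem is classical. The XXZ Hamiltonian with linearly growing couplings generates Baxter's corner transfer matrix [4, Chapter 13]. Its role as a boost that shifts the spectral parameter was found by Tetel'man [24] and Thacker [25], and rests on an identity of Sutherland [23]. What we add is that in the stochastic normalization this operator is the generator of an exclusion process, that the formal identities become exact statements about probability measures, and that a moving wall produces all the inhomogeneity parameters.

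There are also probabilistic precedents. For one particle, the homogeneous case is Kendall's solution of the linear birth and death process [16]. For $\mathsf L=0$, linear rates were known to be solvable through last passage percolation with row and column parameters [8, 15]. A different Markov process that changes the spectral parameter, acting on two-dimensional six vertex configurations, was constructed in [19].

### 1.3 Applications

Theorem 1.1 transfers information in both directions.

Formulas for the vertex model become formulas for the exclusion process (Proposition 4.1). We use them to prove Tracy–Widom fluctuations for general bounded parameter sequences (Theorem 4.2). The simplest case is the following. We know of no earlier Tracy–Widom limit for a partially asymmetric exclusion process whose rates vary macroscopically in space.

**Theorem 1.2.** *Let $\mathsf R=1$ and $\mathsf L=q\in(0,1)$. Run ASEP on $\mathbb Z$ with multipliers $(1+x/N)_+$, starting with particles at all sites $x\le0$. Fix $s>0$, put $y=e^{-(1-q)s}$, and fix $\mu\in(y,y^{-1})$. Let $H_N$ be the number of particles to the right of $(\mu-1)N$ at time $sN$. Then*
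$$\frac{1}{\sigma N^{1/3}}\left(\frac{(1-\sqrt{\mu y})^2}{1-y}\,N-H_N\right),\qquad \sigma=\frac{(y/\mu)^{1/6}(1-\sqrt{\mu y})^{2/3}(\sqrt\mu-\sqrt y)^{2/3}}{1-y},$$
*converges in law to the GUE Tracy–Widom distribution.*

In the other direction, the transition matrices of the quadrant form a semigroup (Corollary 3.3). They preserve the order of height functions and produce positively associated heights (Proposition 5.1), even when individual vertices reverse this order.

Combining the two descriptions, we find the spectrum of the colored ASEP with multipliers $r_x=x$ and $\mathsf L>\mathsf R$. The eigenvalues are $-(\mathsf L-\mathsf R)$ times the major indices of the configurations (Theorem 5.2).

### 1.4 Other ways to deform ASEP

Our parameters are ordered times attached to sites, and one may ask for individual jump rates instead, as in TASEP. Proposition 6.1 shows that a continuous family of particle-dependent rates with positive left jump rates never has the parameter symmetry of [20]. Proposition 6.2 explains why linear multipliers appear: away from a wall, they are the only ones that survive in a continuous time limit of the inhomogeneous vertex model.

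### 1.5 Outline

Section 2 introduces the generator and the row operators. Section 3 proves a Lax equation and Theorem 1.1. Section 4 gives exact formulas and asymptotics. Section 5 treats monotonicity and the spectrum. Section 6 discusses the other deformations.

## 2 Exclusion generator and row operators

This section expresses both models through the same local operators.

### 2.1 ASEP with linear rates

Let $\Omega$ be the countable set of configurations, $\varnothing$ the empty configuration, and $m(\eta)$ the rightmost occupied site. Let $\mathcal F$ be the space of finitely supported functions on $\Omega$. Matrices act on functions from the left and on measures from the right, so a product of Markov operators is read from left to right in time.

Write $\eta^x$ for $\eta$ with the colors at $x$ and $x+1$ exchanged, and set
$$(h_xf)(\eta)=\big(\mathsf R\,\mathbf 1_{\eta_x>\eta_{x+1}}+\mathsf L\,\mathbf 1_{\eta_x<\eta_{x+1}}\big)\big(f(\eta^x)-f(\eta)\big).$$
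The operators $\mathsf R+h_x$ give the standard action of the Hecke algebra on words [3, 10]. In terms of the $h_x$, its relations say that $h_xh_y=h_yh_x$ for $|x-y|\ge2$, and
$$h_x^2=-(\mathsf R+\mathsf L)h_x,\qquad h_xh_{x+1}h_x-h_{x+1}h_xh_{x+1}=\mathsf{RL}\,(h_x-h_{x+1}).\tag{2.1}$$

Each $h_x$ preserves $\mathcal F$. For a given $f\in\mathcal F$, we have $h_xf=0$ for all large $x$. Hence
$$\mathsf B=\sum_{x\ge1}x\,h_x$$
is a well defined operator on $\mathcal F$. It is the generator of ASEP with multipliers $r_x=x$.

**Lemma 2.1.** *ASEP with multipliers $r_x(t)\le x$ makes finitely many jumps in finite time.*

*Proof.* The variable $m(\eta)$ increases by one at rate at most $\mathsf R\,m(\eta)$, so it is dominated by a Yule process. While it stays bounded, the chain lives on a finite set. ∎

We write $e^{t\mathsf B}$ for the stochastic matrix of transition probabilities of this chain.

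### 2.2 Row operators

Put $R_x(u)=1+c(u)h_x$. This stochastic matrix describes one vertex: an exchange of the two colors is a crossing. The function (1.2) satisfies
$$c'=(1-\mathsf Rc)(1-\mathsf Lc),\qquad c(0)=0.\tag{2.2}$$
The next lemma is Sutherland's identity in our normalization. Primes denote derivatives in $u$.

**Lemma 2.2.** *With all operators taken at the same $u$,*
$$R_xR_{x+1}h_x-h_{x+1}R_xR_{x+1}=R_x'R_{x+1}-R_xR_{x+1}'.$$

*Proof.* The left side equals
$$h_x-h_{x+1}+c\,(h_x^2-h_{x+1}^2)+c^2(h_xh_{x+1}h_x-h_{x+1}h_xh_{x+1}).$$
By (2.1), this is $(1-\mathsf Rc)(1-\mathsf Lc)(h_x-h_{x+1})$. The right side equals $c'(h_x-h_{x+1})$. Now use (2.2). ∎

For a color $a$, let $\mathsf S_a$ be the deterministic Markov operator $\eta\mapsto(a,\eta_1,\eta_2,\dots)$. It satisfies $h_x\mathsf S_a=\mathsf S_ah_{x+1}$. Define
$$\mathsf W(u)=R_1(u)R_2(u)R_3(u)\cdots,\qquad \mathsf T_a(u)=\mathsf S_a\mathsf W(u).$$
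When $\mathsf W(u)$ is applied to $f\in\mathcal F$, all but finitely many factors act trivially. So these operators preserve $\mathcal F$ and depend smoothly on $u$.

The operator $\mathsf T_a(u)$ describes one row of the vertex model with left input $a$. Indeed, just before $R_x$ is applied, position $x$ holds the left input of column $x$, and position $x+1$ holds its bottom input. Afterwards these positions hold its top and right outputs. Since $\mathsf Rc(u)<1$, every color eventually turns up, and $\mathsf T_a(u)$ is stochastic. Note that $\mathsf T_a(0)=\mathsf S_a$.

For $\mathbf a=(a_1,\dots,a_n)$ and $\mathbf u=(u_1,\dots,u_n)\in\mathbb R_{\ge0}^n$, the probability measure
$$\mathscr M_{\mathbf a,\mathbf u}=\delta_\varnothing\,\mathsf T_{a_n}(u_n)\cdots\mathsf T_{a_1}(u_1)\tag{2.3}$$
is therefore the output law of the vertex model with input $(a_1,\dots,a_n,0,0,\dots)$ and parameters $u_{ij}=u_i$.

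## 3 Spectral parameter as time

Here we show that the exclusion process shifts all spectral parameters at unit speed, and then let the wall move.

### 3.1 Lax equation

**Proposition 3.1.** *On $\mathcal F$ we have* $\mathsf T_a'(u)=\mathsf T_a(u)\,\mathsf B-\mathsf B\,\mathsf T_a(u)$.

*Proof.* Let $\mathsf D_x$ be the product $\mathsf W$ with $R_x$ replaced by $R_x'$, so that $\mathsf W'=\sum_x\mathsf D_x$. For a given $f\in\mathcal F$, we have $\mathsf D_xf=0$ for all large $x$.

The operator $h_x$ commutes with $R_y$ for $y\ge x+2$, and $h_{x+1}$ commutes with $R_y$ for $y\le x-1$. So Lemma 2.2 gives
$$\mathsf Wh_x-h_{x+1}\mathsf W=\mathsf D_x-\mathsf D_{x+1}.$$
Multiply by $x$ and sum. On a fixed $f\in\mathcal F$ all sums are finite, and we get
$$\mathsf W\mathsf B-\Big(\sum_xx\,h_{x+1}\Big)\mathsf W=\sum_xx\,(\mathsf D_x-\mathsf D_{x+1})=\mathsf W'.$$
It remains to multiply by $\mathsf S_a$ on the left and use $\mathsf S_ah_{x+1}=h_x\mathsf S_a$. ∎

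### 3.2 Action on distributions

**Theorem 3.2.** *For all $\mathbf a$, $\mathbf u$ and $t\ge0$,*
$$\mathscr M_{\mathbf a,\mathbf u}\,e^{t\mathsf B}=\mathscr M_{\mathbf a,(u_1+t,\dots,u_n+t)}.$$

*Proof.* Denote the right side by $p_t$. Differentiate (2.3) using Proposition 3.1. The resulting sum telescopes, and $\delta_\varnothing\mathsf B=0$. Hence $p_t$ solves the forward equation
$$\frac{d}{dt}p_t(\eta)=\sum_\zeta p_t(\zeta)\mathsf B(\zeta,\eta),$$
in which the sum is finite. With $\rho(\eta)=-\mathsf B(\eta,\eta)$, this reads
$$p_t(\eta)=e^{-\rho(\eta)t}p_0(\eta)+\int_0^te^{-\rho(\eta)(t-s)}\sum_{\zeta\ne\eta}p_s(\zeta)\mathsf B(\zeta,\eta)\,ds .$$
Iterate this formula and use $p_s\ge0$. It follows that $p_t(\eta)$ is at least the probability that the chain started from $p_0$ is at $\eta$ at time $t$, having made finitely many jumps. By Lemma 2.1, $p_t\ge p_0e^{t\mathsf B}$. Both sides are probability measures, so they are equal. ∎

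Let $\mathsf A(u)$ be the input-to-output matrix of the homogeneous quadrant with spectral parameter $u$. Taking $\mathbf u=0$ gives:

**Corollary 3.3.** *We have $\mathsf A(u)=e^{u\mathsf B}$. In particular, $\mathsf A(u)\mathsf A(v)=\mathsf A(u+v)$.*

**Remark.** Theorem 3.2 is the six vertex counterpart of the backward process of [20], and the construction there suggests it. The swap operator for two adjacent columns is $R_x$. Give column $x$ the additive parameter $\varepsilon x$, and move the first column to infinity. This applies $R_1(\varepsilon)R_2(2\varepsilon)\cdots=1+\varepsilon\mathsf B+O(\varepsilon^2)$. The proof above does not use this limit.

### 3.3 Moving the wall

**Theorem 3.4.** *Let $\eta(t)$ be ASEP with multipliers (1.1). Then $\eta(\beta_\infty)$ has the law of the output of the vertex model with input $\eta(0)$ and parameters $u_{ij}=\beta_j-\alpha_i$.*

*Proof.* Choose $n$ such that $\eta_x(0)=0$ and $\alpha_x=\alpha_n$ for all $x>n$. Put $a_i=\eta_i(0)$ and $\alpha_0=\beta_1$.

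*The wall retreats.* We claim that for $k=n,n-1,\dots,1$, at time $\alpha_{k-1}$ the sites $1,\dots,k-1$ still have their initial colors, and $(\eta_k,\eta_{k+1},\dots)$ has law
$$\delta_\varnothing\,\mathsf T_{a_n}(\alpha_{k-1}-\alpha_n)\cdots\mathsf T_{a_k}(\alpha_{k-1}-\alpha_k).\tag{3.1}$$

At time $\alpha_k$, the sequence $(\eta_{k+1},\eta_{k+2},\dots)$ has law (3.1) with $k+1$ in place of $k$. For $k=n$ this law is $\delta_\varnothing$. Including site $k$ multiplies the law by $\mathsf S_{a_k}=\mathsf T_{a_k}(0)$. During $[\alpha_k,\alpha_{k-1})$ the active sites are $k,k+1,\dots$, and they evolve with generator $\mathsf B$. So Theorem 3.2 gives (3.1).

*The wall advances.* We claim that $\eta(\beta_k)$ has the output law of the vertex model with parameters
$$u_{ij}=\beta_{\min(j,k)}-\alpha_i .$$
For $k=1$ this is (3.1). Assume the claim for $k$, and realize $\eta(\beta_k)$ as such an output.

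Condition on all vertices in the first $k$ columns, and let $\mathbf a'$ be the colors leaving column $k$ to the right. The conditional law of $(\eta_{k+1},\eta_{k+2},\dots)$ is $\mathscr M_{\mathbf a',\mathbf u}$ with $u_i=\beta_k-\alpha_i$.

During $[\beta_k,\beta_{k+1})$ the first $k$ sites are frozen, and the others evolve with generator $\mathsf B$, using fresh randomness. By Theorem 3.2, their conditional law becomes $\mathscr M_{\mathbf a',\mathbf u}$ with $u_i=\beta_{k+1}-\alpha_i$. This proves the claim for $k+1$. Since the $\beta_k$ are eventually constant, the theorem follows. ∎

## 4 Exact formulas and asymptotics

Throughout this section $\mathsf R=1$ and $\mathsf L=q\in(0,1)$. The multiparameter ASEP starts with $N$ particles of one color at the sites $1,\dots,N$. Let $\mathfrak h(M)$ be the final number of particles to the right of site $M$. Put
$$\xi_i=e^{(1-q)\alpha_i},\qquad\theta_j=e^{-(1-q)\beta_j},\qquad\text{so that}\qquad c(u_{ij})=\frac{1-\xi_i\theta_j}{1-q\xi_i\theta_j}.$$

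### 4.1 Observables

**Proposition 4.1.** *Assume that $\alpha_1<\beta_1$.*

*(i) Let $\lambda$ be a random partition with law proportional to $s_\lambda(\xi_1,\dots,\xi_N)s_\lambda(\theta_1,\dots,\theta_M)$. For every $\zeta$,*
$$\mathbb E\prod_{k=0}^{\mathfrak h(M)-1}(1+\zeta q^k)=\mathbb E\prod_{i=1}^N\big(1+\zeta q^{\lambda_i+N-i}\big).\tag{4.1}$$

*(ii) If $\xi_N>q\xi_1$, then for $M_1\ge\dots\ge M_n\ge0$,*
$$\mathbb E\prod_{k=1}^nq^{\mathfrak h(M_k)}=q^{\binom n2}\oint\!\cdots\!\oint\prod_{k<l}\frac{z_k-z_l}{z_k-qz_l}\prod_{k=1}^n\left(\prod_{i=1}^N\frac{qz_k-\xi_i}{z_k-\xi_i}\prod_{j=1}^{M_k}\frac{1-\theta_jz_k}{1-q\theta_jz_k}\right)\frac{dz_k}{2\pi\mathbf i\,z_k}.$$
*Each $z_k$ runs over a thin loop around $[\xi_N,\xi_1]$ together with a small circle around $0$ of radius $\rho_k$, where $\rho_k<q\rho_{k+1}$.*

*Proof.* By Theorem 3.4, $\mathfrak h$ is the height function of the stochastic six vertex model with step boundary conditions and crossing probabilities $c(u_{ij})$ and $q\,c(u_{ij})$. For that model, (i) is Borodin's matching with Schur measures [5, Section 4], and (ii) is the six vertex case of [9, Theorem 9.8]. ∎

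Thus the law of $\mathfrak h(M)$ is symmetric in $\xi_1,\dots,\xi_N$ and in $\theta_1,\dots,\theta_M$. By [6], the joint law of the heights is that of $N$ minus the first columns of a Hall–Littlewood process with these parameters.

### 4.2 Tracy–Widom fluctuations

Define
$$g_N(z)=\sum_{i=1}^N\frac{\xi_iz}{1+\xi_iz}+\sum_{j=1}^M\frac{\theta_j}{z+\theta_j}.$$

**Theorem 4.2.** *Let $M$ and the parameters depend on $N$. Assume that for a constant $C$,*
$$M\le CN,\qquad\beta_\infty\le C,\qquad\beta_1-\alpha_1\ge C^{-1},$$
*and that $g_N$ has a critical point $z_*\in[C^{-1},C]$. Put*
$$\ell=g_N(z_*),\qquad d=\big(\tfrac12z_*^2\,g_N''(z_*)\big)^{1/3}.$$
*Then $d$ is of order $N^{1/3}$, and $(N-\ell-\mathfrak h(M))/d$ converges in law to the GUE Tracy–Widom distribution.*

For constant parameters we have $z_*=(\sqrt{\mu y}-y)/(1-\sqrt{\mu y})$, where $\mu=M/N$, $\xi_i=1$ and $\theta_j=y$. Substituting this value gives Theorem 1.2. The corresponding statement for the homogeneous vertex model is due to Borodin, Corwin and Gorin [7]. We follow the route through Schur measures from [5]. The additional point is a pair of contours that works for all parameter sequences.

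Below, $c_0>0$ denotes constants depending only on $C$ and $q$. Put $r=\sqrt{\theta_1/\xi_1}$. Then $\theta_j+c_0\le r\le\xi_i^{-1}-c_0$ for all $i,j$.

The equation $g_N'(z_*)=0$ forces $M\ge c_0N$. In
$$(z+r)^2g_N'(z)=\sum_i\xi_i\Big(\frac{z+r}{1+\xi_iz}\Big)^2-\sum_j\theta_j\Big(\frac{z+r}{z+\theta_j}\Big)^2,$$
every term, taken with its sign, has derivative at least $c_0$ at $z_*$. So $d^3$ is of order $N$.

Set
$$\Phi(z)=\frac{\prod_i(1+\xi_iz)}{\prod_j(1+\theta_j/z)},\qquad S(z)=\log\Phi(z)-\ell\log z .$$
Then $zS'(z)=g_N(z)-\ell$. Hence $z_*$ is a double critical point of $S$, and
$$S(z_*e^v)=S(z_*)+\tfrac13d^3v^3\,(1+O(v))\tag{4.2}$$
uniformly in $N$. Consider the circles
$$\Gamma_1=\{|z+r|=z_*+r\},\qquad\Gamma_2=\{|w^{-1}+r^{-1}|=z_*^{-1}+r^{-1}\}.$$
The circle $\Gamma_1$ surrounds $0$ and all the points $-\theta_j$. The circle $\Gamma_2$ surrounds $0$, lies in $\{\operatorname{Re}w>-r/2\}$, and touches $\Gamma_1$ from inside at $z_*$.

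**Lemma 4.3.** *For $z\in\Gamma_1$ and $w\in\Gamma_2$,*
$$\operatorname{Re}S(z)-S(z_*)\le-c_0N|z-z_*|^4,\qquad\operatorname{Re}S(w)-S(z_*)\ge c_0N|w-z_*|^4 .$$

*Proof.* Up to a constant, $\operatorname{Re}S(z)=\sum_p\epsilon_p\log|z-p|$. Here $\epsilon_p=1$ at each point $p=-\xi_i^{-1}$, $\epsilon_p=-1$ at each point $p=-\theta_j$, and $\epsilon_0=M-\ell$. For real $p\le0$ and $z\in\Gamma_1$,
$$\frac{|z-p|^2}{(z_*-p)^2}=1+\tau\kappa(p),\qquad\tau=\frac{|z-z_*|^2}{z_*+r},\qquad\kappa(p)=\frac{p+r}{(z_*-p)^2}.$$
We have $\kappa(-\xi_i^{-1})\le-c_0$ and $0<\kappa(-\theta_j)<\kappa_0:=\kappa(0)$.

The function $\kappa(p)$ is a linear combination of $(z_*-p)^{-1}$ and $(z_*-p)^{-2}$. So $S'(z_*)=S''(z_*)=0$ implies $\sum_p\epsilon_p\kappa(p)=0$. Equivalently,
$$(M-\ell)\kappa_0-\sum_j\kappa(-\theta_j)=K,\qquad\text{where } K:=\sum_i|\kappa(-\xi_i^{-1})|\ge c_0N .$$

Now use $\log(1+\tau\kappa)\le\tau\kappa$ at the points $-\xi_i^{-1}$. At the points $-\theta_j$, use the concavity bound $\log(1+\tau\kappa)\ge(\kappa/\kappa_0)\log(1+\tau\kappa_0)$. This gives
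$$2\big(\operatorname{Re}S(z)-S(z_*)\big)\le-\frac K{\kappa_0}\big(\tau\kappa_0-\log(1+\tau\kappa_0)\big)\le-c_0N\tau^2,$$
which is the first inequality. The function $-S(1/z)$ has the same form as $S$, with the two families of parameters exchanged. Applying the first inequality to it, with $r^{-1}$ in place of $r$, gives the second. ∎

*Proof of Theorem 4.2.* Let $\lambda$ be as in Proposition 4.1, and let $\lambda'$ be its transpose. By Okounkov's theorem [18], $\{\lambda_i'-i\}$ is a determinantal process with kernel
$$\mathsf K(x,x')=\frac1{(2\pi\mathbf i)^2}\oint\!\oint\frac{\Phi(z)}{\Phi(w)}\,\frac{w^{x'}}{z^{x+1}}\,\frac{dz\,dw}{z-w},$$
integrated over circles with $\theta_1<|w|<|z|<\xi_1^{-1}$. Summing a geometric series gives
$$\sum_{x\ge X}\mathsf K(x,x)=\frac1{(2\pi\mathbf i)^2}\oint\!\oint\frac{\Phi(z)}{\Phi(w)}\,\frac{w^X}{z^X}\,\frac{dz\,dw}{(z-w)^2}.$$
In both integrals we may use any contours such that the $z$ contour surrounds the $w$ contour and the points $-\theta_j$, while the $w$ contour surrounds $0$ but none of the points $-\xi_i^{-1}$.

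We take $\Gamma_1$ and $\Gamma_2$, modified near $z_*$ as follows. By (4.2), in a fixed neighborhood of $z_*$ there is a conformal coordinate $v$, equal to $\log(z/z_*)$ to first order, with $S=S(z_*)+d^3v^3/3$. Fix a small $\delta>0$. On each circle, replace the arc within distance $\delta$ of $z_*$ by the two straight segments, in the coordinate $v$, that join its endpoints to $0$.

By Lemma 4.3, the segments of $\Gamma_1$ have $|\arg v|\in[\pi/3,\pi/2-c_0\delta]$, and those of $\Gamma_2$ have $|\arg v|\in[\pi/2+c_0\delta,2\pi/3]$. Finally, push the two corners apart by $1/d$.

Take $x=\ell+ds+O(1)$ and $x'=\ell+ds'+O(1)$, with $s,s'$ bounded. The remaining arcs contribute at most $\exp(-c_0\delta^4N+O(N^{1/3}))$. On the segments, rescale $v$ by $1/d$. The exponent then decays cubically, so dominated convergence gives
$$d\,z_*^{x-x'}\,\mathsf K(x,x')\to\frac1{(2\pi\mathbf i)^2}\iint\frac{e^{a^3/3-sa}}{e^{b^3/3-s'b}}\,\frac{da\,db}{a-b}=\mathsf K_{\rm Airy}(s,s'),$$
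locally uniformly in $s,s'$. In the same way,
$$\sum_{x\ge\ell+ds}\mathsf K(x,x)\to\int_s^\infty\mathsf K_{\rm Airy}(t,t)\,dt .$$
The first limit gives convergence of gap probabilities on bounded intervals. The second shows that points far to the right are unlikely. Hence $(\lambda_1'-\ell)/d$ converges to the GUE Tracy–Widom law.

It remains to return to $\mathfrak h(M)$. Let $Y=\mathbb Z_{\ge0}\setminus\{\lambda_i+N-i:\ i\le N\}$. Its smallest element is $h'=N-\lambda_1'$. Take $\zeta=q^{-k}$ in (4.1), and divide by $(-\zeta;q)_\infty=\prod_{x\ge0}(1+\zeta q^x)$. We obtain
$$\mathbb E\frac1{(-q^{h'-k};q)_\infty}\le\mathbb E\frac1{(-q^{\mathfrak h(M)-k};q)_\infty}=\mathbb E\prod_{x\in Y}\frac1{1+q^{x-k}}\le\mathbb E\frac1{1+q^{h'-k}}.$$
Both $1/(-q^h;q)_\infty$ and $1/(1+q^h)$ tend to $0$ as $h\to-\infty$ and to $1$ as $h\to+\infty$. Take $k=N-\ell-ds$. Since $d\to\infty$ and the limit law is continuous, $\mathfrak h(M)$ and $h'$ have the same scaling limit. ∎

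## 5 Monotonicity and spectrum

We return to general rates and colors. Fix the number $m_a$ of particles of each color $a\ge1$, and restrict $\Omega$ accordingly. Let $n=\sum_am_a$, and define the height functions
$$\mathfrak h_a(x)=\#\{y>x:\ \eta_y\ge a\},\qquad a\ge1,\quad x\ge0 .$$

### 5.1 Order preservation and positive association

Write $\eta\preceq\tilde\eta$ if every height of $\eta$ is at most the corresponding height of $\tilde\eta$. When $(\mathsf R+\mathsf L)c(u)>1$, the operator $R_x(u)$ reverses this order on a pair of sites. Compare the approximate monotonicity used for the vertex model in [2]. The quadrant as a whole nevertheless preserves the order.

**Proposition 5.1.** *Consider the vertex model of Theorem 1.1, for instance any homogeneous one.*

*(i) If two inputs satisfy $\eta\preceq\tilde\eta$, then the outputs can be coupled to satisfy the same inequality.*

*(ii) For every deterministic input, any two bounded increasing functions of the output have nonnegative covariance.*

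*(iii) In the homogeneous model with a weakly decreasing input, the output is stochastically increasing in $u$.*

*Proof.* By Theorem 3.4, it suffices to study the exclusion process. Realize it by two clocks at each bond.

A clock of rate $\mathsf Rr_x$ puts the larger of the two colors on the right. It replaces $\mathfrak h_a(x)$ by $\min(\mathfrak h_a(x-1),\mathfrak h_a(x+1)+1)$. A clock of rate $\mathsf Lr_x$ puts the larger color on the left. It replaces $\mathfrak h_a(x)$ by $\max(\mathfrak h_a(x-1)-1,\mathfrak h_a(x+1))$. Both maps are monotone, which proves (i).

Every jump goes to a comparable configuration. By Harris's theorem [14], a monotone chain on a finite partially ordered set with this property preserves positive association. Apply this on each time interval of constant multipliers, with the bonds beyond a site $k$ removed. Letting $k\to\infty$ and using Lemma 2.1 gives (ii).

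A weakly decreasing $\eta$ is the minimal configuration, so $\delta_\eta\preceq\delta_\eta\mathsf A(v)$. Applying $\mathsf A(u)$, with (i) and Corollary 3.3, gives (iii). ∎

### 5.2 Spectrum of ASEP with linear rates

Let $\mathsf L>\mathsf R>0$. The process with generator $\mathsf B$ is reversible for the Mallows weights
$$\pi(\eta)=(\mathsf R/\mathsf L)^{\#\{x<y:\ \eta_x<\eta_y\}}.$$
Let $\operatorname{maj}(\eta)$ be the sum of all $x$ with $\eta_x<\eta_{x+1}$.

Equally spaced spectra of corner transfer matrices are familiar in physics; see [4] and, for the six vertex model, [11, 12]. In our setting the full spectrum can be determined rigorously.

**Theorem 5.2.** *The generator has discrete spectrum in $\ell^2(\pi)$. With multiplicities, its eigenvalues are $-(\mathsf L-\mathsf R)\operatorname{maj}(\eta)$, $\eta\in\Omega$. Equivalently,*
$$\operatorname{Tr}e^{u\mathsf B}=\prod_{a\ge1}\prod_{k=1}^{m_a}\frac1{1-y^k},\qquad y=e^{-(\mathsf L-\mathsf R)u}.$$
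*In particular, for $n\geq1$ the spectral gap equals $\mathsf L-\mathsf R$.*

*Proof.* Rescale time so that $\mathsf L=1$. By Corollary 3.3, $e^{u\mathsf B}(\eta,\eta)$ is a polynomial in $\mathsf R$ and $c=(1-y)/(1-\mathsf Ry)$. So it is a power series in $y$ that converges absolutely for $|y|\le1$.

It is also the Laplace transform of the spectral measure of $-\mathsf B$ at the normalized indicator of $\eta$. By uniqueness of Laplace transforms, this measure lives on $(1-\mathsf R)\mathbb Z_{\ge0}$. These indicators form an orthonormal basis. Hence the spectrum is pure point, and
$$\chi(y,\mathsf R):=\sum_\eta e^{u\mathsf B}(\eta,\eta)=\sum_{k\ge0}\operatorname{mult}_k(\mathsf R)\,y^k,$$
where $\operatorname{mult}_k(\mathsf R)$ is the multiplicity of the eigenvalue $-(1-\mathsf R)k$.

Fix $y,\mathsf R_0\in(0,1)$. We show that the sum over $\eta$ converges uniformly for $0\le\mathsf R\le\mathsf R_0$. In this range, $u$ stays in a compact subset of $(0,\infty)$. Let $m(\eta)=M\ge2$. By the coupling in Proposition 5.1, raising $\mathsf R$ raises all heights. So $e^{u\mathsf B}(\eta,\eta)$ is at most the probability that $\mathfrak h_1(M-1)\ge1$ at time $u$, in the process with $\mathsf R=\mathsf R_0$.

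For that process, put $Z_x=\mathsf R_0^{-\mathfrak h_1(x)}-1$. Checking the four occupation patterns of a bond gives
$$\mathsf BZ_x=x\big(\mathsf R_0Z_{x-1}+Z_{x+1}-(1+\mathsf R_0)Z_x\big).$$
Let $X$ be the linear birth and death process with birth rate $1$ and death rate $\mathsf R_0$, started from $M-1$. The variables $Z_x$ are bounded by $\mathsf R_0^{-n}$, and initially vanish for $x\ge M$. Therefore
$$\mathbb EZ_{M-1}(u)\le\mathsf R_0^{-n}\,\mathbb P(X(u)<M).$$
The variable $X(u)$ is a sum of $M-1$ independent nonnegative variables with mean $e^{(1-\mathsf R_0)u}>1$. So the right side is exponentially small in $M$. There are at most $M^n$ configurations with $m(\eta)=M$, and uniform convergence follows.

Thus $\chi(y,\mathsf R)$ is finite and continuous in $\mathsf R\in[0,1)$. At $\mathsf R=0$ the chain never returns to a state it has left, so $e^{u\mathsf B}(\eta,\eta)=y^{\operatorname{maj}(\eta)}$. For every $\mathsf R\in[0,1)$, then, $\chi$ is a power series in $y$ with nonnegative integer coefficients.

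By Vitali's theorem these coefficients are continuous in $\mathsf R$, and so they are constant. Hence $\chi=\sum_\eta y^{\operatorname{maj}(\eta)}$. MacMahon's formula [17] expresses this sum over words of fixed length as a Gaussian multinomial coefficient. Letting the number of holes tend to infinity gives the product. ∎

## 6 Two obstructions

This section shows that two other natural routes to a multiparameter ASEP give nothing more.

### 6.1 Particle-dependent rates

Consider the exclusion process on $\mathbb Z$ started from $x_i=-i$, $i\ge1$. Particle $i$ jumps right at rate $p_i=p(\nu_i)>0$ and left at rate $q_i=q(\nu_i)\ge0$. Here $\nu\mapsto(p(\nu),q(\nu))$ is a continuous nonconstant map on a compact interval. Parameter symmetry in the sense of [20, Definition 2.1] requires, in particular, that the law of $x_2(t)$ be invariant under $\nu_1\leftrightarrow\nu_2$.

**Proposition 6.1.** *If this invariance holds for all $t$ and all sequences $(\nu_i)$, then $q(\nu)\equiv0$.*

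*Proof.* Let $\lambda_i=x_i+i$, and define
$$F=\mathbb P(\lambda_2\ge1),\quad Z=\mathbb P(\lambda_1=0),\quad U=\mathbb P(\lambda_1=1,\lambda_2=0),\quad V=\mathbb P(\lambda_2=1,\lambda_3=0).$$
With $A=1-Z-F$, the forward equations give
$$F'=p_2A-q_2V,\qquad Z'=q_1U-p_1Z,\qquad V'=p_2A-(q_2+p_3)V+O(t^3),$$
$$U=p_1t-\tfrac12p_1(2p_1+p_2+q_1)t^2+O(t^3).$$
Solving order by order, we find
$$\frac{F^{(4)}(0)}{p_1p_2}=p_1^2+p_1p_2+p_2^2+q_1^2+q_1q_2+q_2^2+(3p_1+2p_2)q_1+(p_1+2p_2+p_3)q_2 .\tag{6.1}$$
Invariance of (6.1) means that $(q_1-q_2)(p_1+p_2-p_3)=0$. Taking $\nu_3=\nu_1$, we see that $q(\nu)$ is a constant $q$. So $p(\nu)$ takes all values in an interval.

Each Taylor coefficient of $F$ at $0$ is a polynomial in finitely many of the $p_i$. It is therefore symmetric in $p_1,p_2$ identically. Set $p_4=0$. Then only three particles move, the generator is bounded, and $F$ is entire in $t$. So $F(t)$ is symmetric in $p_1,p_2$ for every $p_3>0$.

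The expected number of right jumps of particle $3$ by time $t$ equals $p_3\int_0^t\mathbb P(\lambda_2(s)>\lambda_3(s))\,ds$. This number is at most $(p_2+q)t$, because each such jump needs a right jump of particle $2$ or a left jump of particle $3$. Hence the probability that particle $2$ ever jumps left before time $t$ tends to $0$ as $p_3\to\infty$.

In this limit, $F$ becomes the same function for the system with $(q_1,q_2)=(q,0)$. By (6.1), it follows that $(3p_1+2p_2)q$ is symmetric in $p_1,p_2$. Thus $q=0$. ∎

### 6.2 Continuous time limits of the vertex model

A finite piece of the inhomogeneous vertex model can be encoded as follows. Each site $x$ carries a real label $z_x$, which is the parameter $\alpha_i$ or $\beta_j$ of the line currently passing through it. A *move* at bond $x$ is allowed when $z_x\le z_{x+1}$. It applies $R_x(z_{x+1}-z_x)$ to the colors and exchanges the two labels.

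For a sequence of moves, let $\Lambda_x$ be the sum of the spectral parameters used at bond $x$. Since $R_x(\delta)=1+\delta h_x+O(\delta^2)$, in an ASEP limit $\Lambda_x$ becomes the time integral of the multiplier $r_x$.

**Proposition 6.2.** *Let $\Delta_x=z_{x+1}-z_x$. For every finite sequence of moves,*
$$\Lambda_{x+1}-2\Lambda_x+\Lambda_{x-1}=\Delta_x^{\rm final}-\Delta_x^{\rm initial}.$$
*Consequently, on an interval where the differences of neighboring labels tend to zero, every limit of $\Lambda_x$ is affine in $x$.*

*Proof.* A move at bond $x$ with parameter $\delta$ raises $z_x$ by $\delta$ and lowers $z_{x+1}$ by $\delta$. So the total change of $z_x$ is $\Lambda_x-\Lambda_{x-1}$. Subtract this identity at $x$ from the one at $x+1$. ∎

Thus a general inhomogeneity does disappear from the bulk rates in the ASEP limit, as observed in [20]. An affine profile survives, and Theorem 3.4 shows that both families of parameters can be kept in the motion of the point where this profile vanishes.
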